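\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{General Ordering Rules and Hudson's Theorem in Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every translation covariant rule that replaces a monomial by a weighted
mean of its operator orderings is shown to be a unique mixture of the
one-parameter $\alpha$-rules. The positivity problem is solved for all
these rules, for all square integrable wave functions and in any
dimension. The distribution function of a pure state is nonnegative only
if the rule is Weyl's and the state is Gaussian. In particular, no pure
state has a nonnegative Born--Jordan distribution. No regularity of the
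state is assumed: the main step shows that positivity on a strip of phase
space forces the wave function to be analytic there.
\end{abstract}

\section{Introduction}

A state of a classical system is a probability distribution of $q$ and
$p$. A quantum state can also be described by a function of $q$ and $p$,
as Wigner \cite{W} showed, but the function may be negative, and it
depends on how the operators $\hat q$ and $\hat p$ are ordered \cite{C}.
Nasiri, Khademi, Bahrami and Taati \cite{N} gave a family of distribution
functions and ordering rules with one parameter $\alpha$, which they
related to canonical transformations in extended phase space. These
functions are also called $\tau$-Wigner distributions. Their uniform
average is the Born--Jordan distribution \cite{B1}, and averages against
other probability measures have been used as quantization rules \cite{G}.

Which of these descriptions can assign a true probability to a pure state?
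For the Wigner function, Hudson \cite{H} and Soto and Claverie \cite{SC}
proved that a square integrable state has a nonnegative distribution
exactly when it is Gaussian. Boggiatto, De Donno and Oliaro \cite{B2}
treated the other single values of the parameter. The closest earlier work
is that of Janssen \cite{J}. For a class of generalized Wigner functions
containing the Margenau--Hill function, he showed that no \emph{smooth}
state has a nonnegative distribution, apart from the Gaussians in Wigner's
case. Such a result does not extend to other states by approximation,
since smoothing a state need not preserve positivity. Hudson's proof does
not extend either. It needs the projector on a Gaussian to have a positive
symbol, and this is lost when the rule is changed.

Here we first show that the mixtures of the $\alpha$-rules with
$-1\le\alpha\le0$ exhaust the ordering rules. We then prove Hudson's
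theorem for all of them, on the whole Hilbert space. It follows from a
local theorem, which uses positivity only on a strip and applies to the
Wigner function as well. To our knowledge the result for arbitrary states
is new even for the Born--Jordan rule.

Section 2 reviews the distribution functions. Section 3 determines the
ordering rules. Section 4 treats positivity, and section 5 contains the
conclusions.

\section{A review of the generalized distribution functions}

We put $\hbar=1$, $D=-i\,d/dx$ and
$\psi(x)=\int\hat\psi(\xi)e^{ix\xi}d\xi$. Let $\mu$ be a probability
measure on $[0,1]^d$ and let $\psi\in L^2(\R^d)$. Define
\begin{align}
K(q,y)&=\int\psi(q+\tau y)\,\overline{\psi(q-(1-\tau)y)}\,d\mu(\tau),
\label{K}\\
P(q,p)&=(2\pi)^{-d}\int K(q,y)e^{-ip\cdot y}dy, \label{P}
\end{align}
where $\tau y$ is taken componentwise. For $d=1$ and a point mass at
$\tau=-\alpha$, Eq.~\eqref{P} is the function $P_\alpha$ of \cite{N}. The
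measures $\delta_{1/2}$, $d\tau$ and $\frac12(\delta_0+\delta_1)$ give the
Wigner, Born--Jordan and Margenau--Hill functions. Translating, dilating
or reflecting $\psi$ transforms $P$ in the corresponding way.

The map $y\mapsto K(\cdot,y)$ is bounded and continuous into $L^1$. The
change of variables in the integrand of Eq.~\eqref{K} preserves measure,
so this integrand is an element of $L^2(\R^{2d})$ depending continuously
on $(\tau,\psi)$. Thus $P\in L^2$, and inequalities for $P$ are meant
almost everywhere (a.e.).

Suppose that $P\ge0$ on $I\times\R^d$, with $I$ open. For bounded $w\ge0$
with compact support in $I$, the function $\int wK\,dq$ of $y$ is bounded
and continuous and has a nonnegative Fourier transform. That transform is
therefore integrable, and Fourier inversion gives, for every $y$,
\begin{equation}\label{inv}
K(q,y)=\int P(q,p)e^{ip\cdot y}dp\qquad\text{for a.e. }q\in I .
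\end{equation}
Let $d=1$. On any open part of $I$ where $\psi$ is smooth, put
$M_n(q)=(-i\partial_y)^nK(q,0)$. A positive measure whose Fourier
transform is smooth at the origin has all moments. Hence
$M_n=\int p^nP\,dp$ a.e. By continuity, at every point of this part of
$I$ and for small $y$,
\begin{equation}\label{mom}
|K(q,y)|\le|\psi(q)|^2,\qquad M_{2n}\ge0,\qquad
|M_{2n+1}|^2\le M_{2n}M_{2n+2}.
\end{equation}

\section{General ordering rule}

By an \emph{ordering rule} we mean a linear map $\Op$ from polynomials in
$q,p$ to polynomials in $\hat q,\hat p$ with two properties.

a) The image of a monomial is a convex combination of the products
obtained by writing its factors, as operators, in some order.

b) The rule is translation covariant:
$[\hat q_j,\Op f]=i\Op(\partial_{p_j}f)$ and
$[\hat p_j,\Op f]=-i\Op(\partial_{q_j}f)$.

Let $\Op_0(q^mp^n)=\hat p^n\hat q^m$. For $d=1$, the rule whose
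expectation values are phase space averages against $P_\alpha$, with
$\tau=-\alpha$, is $\Op_\tau=\Op_0\circ e^{i\tau\partial_q\partial_p}$.
Equivalently,
\begin{equation}\label{tau}
\Op_\tau(q^mp^n)=\sum_{j=0}^m\binom mj\tau^j(1-\tau)^{m-j}\,
\hat q^j\hat p^n\hat q^{m-j}.
\end{equation}
The two forms agree because
$\hat q^j\hat p^n=\sum_ki^kk!\binom jk\binom nk\hat p^{n-k}\hat q^{j-k}$,
and the binomial mean of $\binom jk$ is $\binom mk\tau^k$. For $d>1$ one
uses a parameter $\tau_j$ for each degree of freedom.

\begin{theorem}\label{T1}
The ordering rules are exactly the maps $\int\Op_\tau\,d\mu(\tau)$, with
$\mu$ a probability measure on $[0,1]^d$. The measure is unique.
\end{theorem}

\begin{proof}
The two forms of $\Op_\tau$ show that these maps satisfy a) and b).
Conversely, let $\Op$ be an ordering rule, first for $d=1$. By b), the map
$T=\Op_0^{-1}\Op$ on polynomials commutes with derivatives. It is
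therefore a power series in $\partial_q,\partial_p$ with constant
coefficients.

In a product of $m$ factors $\hat q$ and $n$ factors $\hat p$, call a
$\hat q$ together with a $\hat p$ to its right a pair. Let $r_k$ be the
number of sets of $k$ disjoint pairs. By Wick's theorem in its rook number
form \cite{V}, the product equals
$\sum_ki^kr_k\hat p^{n-k}\hat q^{m-k}$. So $T(q^mp^n)$ has no constant
term if $m\ne n$, and
\[
T=\sum_kc_k\,(i\partial_q\partial_p)^k/k!\,.
\]
Take $m=n$, and let $E_n$ be the mean with the weights in a). Comparing
coefficients gives $k!\,E_nr_k=c_k\,[n!/(n-k)!]^2$. At most $k^2n^{2k-1}$
ordered $k$-tuples of pairs fail to be disjoint, so
$k!\,r_k=r_1^k+O(n^{2k-1})$. Hence
\begin{equation}\label{lim}
c_k=\lim_{n\to\infty}E_n\big[(r_1/n^2)^k\big].
\end{equation}
Since $0\le r_1/n^2\le1$, we conclude, as in the moment proof of de
Finetti's theorem, that the $c_k$ are the moments of a unique probability
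measure on $[0,1]$. For $d>1$, different degrees of freedom commute. The
same argument applies with $k$ a multi-index, $r_k$ the product of the
counts for each degree of freedom, and $r_1/n^2$ replaced by the vector of
the $d$ fractions of pairs.
\end{proof}

Thus the $\alpha$-rules with $-1\le\alpha\le0$ are the extreme points of
the set of ordering rules, and Eq.~\eqref{P} gives the distribution
function of the most general rule.

\section{Positivity of the distribution functions}

Our main result is the following.

\begin{theorem}\label{T2}
Let $\mu$ be any probability measure on $[0,1]^d$ and let
$0\ne\psi\in L^2(\R^d)$. Then $P\ge0$ if and only if $\mu$ is the point
mass at $(\frac12,\dots,\frac12)$ and $\psi$ is Gaussian, that is, the
exponential of a quadratic polynomial.
\end{theorem}

It rests on a local statement. Call $\mu$ \emph{symmetric} if it is
invariant under $\tau\mapsto1-\tau$. In that case $P$ is real for every
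state.

\begin{theorem}\label{T3}
Let $d=1$, and let $\mu$ be symmetric, with variance $\sigma^2$ and
$\mu((0,1))>0$. Suppose that $\psi\in L^2(\R)$ and that $P\ge0$ on
$I\times\R$, where $I$ is an open interval. Then either $\psi=0$ a.e.\ on
$I$, or $\psi$ agrees a.e.\ on $I$ with a real analytic function without
zeros. In the second case $f=\log|\psi|$ satisfies
\begin{equation}\label{conc}
f''+\gamma f'^2\le0\quad\text{on }I,\qquad
\gamma=\frac{8\sigma^2}{1+4\sigma^2}.
\end{equation}
\end{theorem}

In sections 4.1--4.4 we assume the hypotheses of Theorem~\ref{T3}. We find
one interval on which $\psi$ is smooth, show that $\psi$ is analytic
there, and then show that this interval extends to all of $I$.

\subsection{An inequality between momentum scales}

A component of $\psi$ with large momentum $k$ interferes with the slowly
varying part of $\psi$. This contributes to $P$, at $p=\tau k$, an
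oscillating term that is linear in the component. Positivity bounds the
oscillation by the local mean of $P$, which is quadratic in the components
with the smaller momentum $\tau k$. Lemma~\ref{L1} makes this precise.

Fix $\tau_0\in\supp\mu\cap(0,1)$ and put
$\kappa=\max(\tau_0,1-\tau_0)<1$. Fix a smooth $\chi$ with
$0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We use
the Littlewood--Paley operators $S_\lambda=\chi(D/\lambda)$ and
$\Delta_\lambda=S_\lambda-S_{\lambda/2}$, where $\lambda$ is a power of
$2$.

Consider a sequence of triples $(\psi,\lambda,x_0)$, with the index
suppressed. Assume that $\lambda\to\infty$, that $x_0$ and
$\int|\psi|^2(1+x^2)^{-1}dx$ are bounded, and that $P\ge0$ for
$|q-x_0|<\rho$, with $\rho>0$ fixed. Write $F\prec\lambda^{-a}$ if there
are $c,C>0$ such that, for all late terms of the sequence,
\[
|F(x)|\le C\lambda^{-a}\qquad\text{for }|x-x_0|\le c\lambda^{-1/2}.
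\]
Let $e(t)$ be the supremum of the numbers $a$ such that
$\varphi(D/\lambda)\psi\prec\lambda^{-a}$ for every
$\varphi\in C_c^\infty(\{0<|\xi|<t\})$. The function $e$ is nonincreasing.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{crude}
|\varphi(D/\lambda)\psi(x)|\le C_\varphi\lambda^{1/2}(1+|x|)
\qquad(\varphi\in C_c^\infty(\R)),
\end{equation}
so $e\ge-\frac12$.

\begin{lemma}\label{L1}
Suppose also that, for each $\delta=\frac12,\frac14,\dots$,
\begin{equation}\label{back}
(S_{\delta\lambda}\psi)'\prec1,\qquad 1/S_{\delta\lambda}\psi\prec1 .
\end{equation}
Then $e(t)\ge e(\kappa t)+e(2t)$ for all $t>0$.
\end{lemma}

\begin{proof}
For $m\in C_c^\infty(\R^2)$ let
\[
B_m(F,G)(x)=\iint m(\xi/\lambda,\eta/\lambda)\,\hat F(\xi)\,
\overline{\hat G(\eta)}\,e^{ix(\xi-\eta)}d\xi\,d\eta .
\]
This is the integral of $F(x')\overline{G(x'')}$ against a kernel
$\lambda^2H(\lambda(x-x'),\lambda(x-x''))$, with $H$ a Schwartz function.
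For functions bounded by a polynomial in $\lambda$ and $|x|$, the points
at distance more than $c\lambda^{-1/2}$ from $x$ contribute less than any
power of $1/\lambda$. Consequently $B_m$ multiplies bounds of the type
$\prec$, and $\varphi(D/\lambda)$ preserves them.

Fix $a<e(\kappa t)$ and $a'<e(2t)$ with $a'\le a$, and fix $k_0$ with
$0<|k_0|<t$. Choose $b\in C_c^\infty$, with $b\ge0$ and $b(\tau_0k_0)>0$,
supported close to $\tau_0k_0$. Put
\[
\beta(\xi,\eta)=\int b(\tau\xi+(1-\tau)\eta)\,d\mu(\tau).
\]
Then $\beta(k_0,0)>0$. If $k=\xi-\eta$ and $p=\tau\xi+(1-\tau)\eta$, then
$\eta=p-\tau k$ and $\xi=p+(1-\tau)k$. We may therefore choose $\supp b$
and an open interval $U\ni k_0$ so small that $\beta(\cdot,0)>0$ on $U$
and
\begin{equation}\label{sup}
0<|\xi|<2t,\quad|\eta|<\kappa t\qquad
\text{if }(\xi,\eta)\in\supp\beta,\ \xi-\eta\in\overline U .
\end{equation}

Let $g(x)=\int P(x,p)b(p/\lambda)dp$. By Eqs.~\eqref{K} and \eqref{P}, for
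$h\in C_c^\infty(\R)$,
\begin{equation}\label{hg}
h(D/\lambda)g=B_m(\psi,\psi),\qquad
m(\xi,\eta)=h(\xi-\eta)\beta(\xi,\eta).
\end{equation}
Take first a function $h_0\ne0$ with very small support around $0$ and a
nonnegative inverse Fourier transform. On the support of the corresponding
$m$, both $\xi$ and $\eta$ are close to $\tau_0k_0$. Since
$0<|\tau_0k_0|<\kappa t$, we get $h_0(D/\lambda)g\prec\lambda^{-2a}$.

Positivity transfers this bound to every $h$. Equation~\eqref{K} gives
$\int|K(x,y)|(1+x^2)^{-1}dx\le C(1+y^2)$, so $\int|g|(1+x^2)^{-1}dx$ is
bounded. Up to errors smaller than any power of $1/\lambda$ near $x_0$, we
may thus replace $g$ by its restriction $g_1\ge0$ to $|x-x_0|<\rho$. Let
$\omega(x)=\lambda(1+\lambda|x|)^{-M}$. The kernel of $h(D/\lambda)$ is
bounded by $C\omega$, and $\omega\le Ch_0(D/\lambda)\omega$. Hence
\[
|h(D/\lambda)g_1|\le C\,\omega*g_1\le C'\,\omega*\big(h_0(D/\lambda)g_1\big).
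\]
The function $h_0(D/\lambda)g_1$ is $O(\lambda)$ on the whole line. Taking
$M$ large, we obtain
\begin{equation}\label{quad}
h(D/\lambda)g\prec\lambda^{-2a}.
\end{equation}

Let $s_*\ge-\frac12$ be the supremum of the numbers $s$ such that
$\varphi(D/\lambda)\psi\prec\lambda^{-s}$ for all
$\varphi\in C_c^\infty(U)$. Fix $s<s_*$ and $\varphi\in C_c^\infty(U)$,
and use $h=\varphi/\beta(\cdot,0)$ in Eq.~\eqref{hg}. Choose a dyadic
$\delta\le\frac12$ and $\tilde\varphi\in C_c^\infty(U)$ with
$\tilde\varphi=1$ on $\supp h+[-2\delta,2\delta]$. Put
$\Psi=S_{\delta\lambda}\psi$.

The term $B_m(\psi,\psi-\Psi)$ involves only $|\eta|\ge\delta$. By
Eq.~\eqref{sup} it is $\prec\lambda^{-a-a'}$. The remaining term is
$B_m(\psi,\Psi)=B_m(\tilde\varphi(D/\lambda)\psi,\Psi)$. In its kernel
form, replace $\Psi(x'')$ by $\Psi(x)$. By Eq.~\eqref{back} the error is
$\prec\lambda^{-s-1}$. Since $m(\xi,0)=\varphi(\xi)$, the result of the
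replacement is $\overline\Psi\,\varphi(D/\lambda)\psi$. Using
Eq.~\eqref{quad} and dividing by $\overline\Psi$, we find
\[
\varphi(D/\lambda)\psi\prec\lambda^{-\min(a+a',\,s+1)}.
\]
So $s_*\ge\min(a+a',s_*+1)$, which means $s_*\ge a+a'$. The intervals $U$
cover $\{0<|\xi|<t\}$, and a partition of unity gives $e(t)\ge a+a'$.
\end{proof}

\subsection{An interval of smoothness}

\begin{lemma}\label{L2}
If $\psi$ does not vanish a.e.\ on $I$, it is smooth and has no zeros on
some subinterval.
\end{lemma}

\begin{proof}
Let $q_0\in I$ be an $L^2$ Lebesgue point with $\psi(q_0)\ne0$, and put
$\psi_r(x)=\psi(q_0+rx)/\psi(q_0)$. Poisson integrals converge at Lebesgue
points, so $\int|\psi_r-1|^2(1+x^2)^{-1}dx\to0$ as $r\to0$. Hence
$S_1\psi_r\to1$ and, for fixed $\lambda$, $\Delta_\lambda\psi_r\to0$ in
$C^1[-2,2]$.

Choose an integer $n_0$ with $8\kappa^{n_0}\le\frac12$, and put $N=n_0+3$.
We claim that for all small $r$ and all $\lambda=2,4,8,\dots$,
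\begin{equation}\label{claim}
|\Delta_\lambda\psi_r|+\lambda^{-1}|(\Delta_\lambda\psi_r)'|
\le\lambda^{-N}\quad\text{on }I_\lambda=\{|x|\le1+\lambda^{-1/4}\}.
\end{equation}
Otherwise, along a sequence $r\to0$, let $\lambda$ be the first value at
which this fails, and let $x_0\in I_\lambda$ be a point of failure. Then
$\lambda\to\infty$. For large $\lambda$, the interval $I_{\lambda/2}$
contains $\{|x-x_0|\le\lambda^{-1/2}\}$, and Eq.~\eqref{claim} holds on it
at all earlier scales. Summing these bounds gives Eq.~\eqref{back}, since
$N\ge3$.

The same bounds give $e(\frac12)\ge N$. Indeed, for
$\varphi\in C_c^\infty(\{0<|\xi|<\frac12\})$, the operator
$\varphi(D/\lambda)$ sees only a bounded number of the pieces
$\Delta_{\lambda/2}\psi_r,\Delta_{\lambda/4}\psi_r,\dots$. Lemma~\ref{L1}
implies $e(t)\ge e(\kappa t)-\frac12$, and so $e(8)\ge N-n_0/2$. One more
application gives
\[
e(4)\ge e(4\kappa)+e(8)\ge2e(8)\ge2N-n_0>N .
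\]
This contradicts the failure of Eq.~\eqref{claim} at $x_0$, and proves the
claim. Summing Eq.~\eqref{claim} shows that $\psi$ is $C^1$ and has no
zeros on an open interval $J\subset I$ containing $q_0$.

Fix such an $r$, and rename $\psi_r$ as $\psi$, so that $J=(-1,1)$.
Suppose that $\Delta_\lambda\psi=O(\lambda^{-s})$ locally uniformly on
$J$. This is true for $s=N$. For any sequence of points $x_0$ in a compact
subset of $J$, Eq.~\eqref{back} holds and $e(t)\ge s$ for all $t$.
Lemma~\ref{L1} gives $e(t)\ge2s$. Taking for $x_0$ the maximum points of
$|\Delta_\lambda\psi|$ on the compact set, we can replace $s$ by $3s/2$.
By iteration $e\equiv\infty$ for every such sequence. All derivatives of
$\Delta_\lambda\psi$ therefore decrease rapidly, locally uniformly on $J$,
and $\psi\in C^\infty(J)$.
\end{proof}

\subsection{Analyticity}

\begin{lemma}\label{L3}
If $\psi$ is smooth and nonzero near a point of $I$, it is analytic near
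that point.
\end{lemma}

\begin{proof}
Write $a_j=\psi^{(j)}/j!$. We shall choose $L\ge1$ large, and then
$\epsilon\in(0,1)$ small. Constants $C$ without a subscript are absolute.
After a translation, a dilation and division by a constant, the point is
$0$, Eq.~\eqref{mom} holds on $[-L,L]$, and there $|a_0-1|\le\epsilon$ and
$|a_j|\le\epsilon j^{-2}$ for $j=1,2,3$. Put $\ell(x)=1-|x|/L$. It
suffices to prove
\begin{equation}\label{taylor}
\ell^k|a_k|\le\epsilon k^{-2}\quad\text{on }[-L,L]\quad\text{for all }k\ge1 .
\end{equation}

Suppose that $k\ge4$ is the first index at which this fails. Let $x_*$
maximize $\ell^k|a_k|$, and put $\ell_*=\ell(x_*)$ and
$A=|a_k(x_*)|>\epsilon k^{-2}\ell_*^{-k}$. Use the variable $t\in[-L,L]$
defined by $x=x_*+t\ell_*/k$. In this range $|\ell/\ell_*-1|\le1/k$. The
functions $v=a_k/A$ and $V=a_{k-1}/(A\ell_*)$ of $t$ therefore satisfy
\begin{equation}\label{vV}
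|v(0)|=1,\qquad v=dV/dt,\qquad|v|+|V|\le C .
\end{equation}

Let $m_n=\int\tau^nd\mu$. Expanding Eq.~\eqref{K} gives
\begin{equation}\label{Mn}
\frac{i^nM_n}{n!\,m_n}=\sum_{j=0}^n\beta_{nj}\,a_j\overline{a_{n-j}},
\qquad
\beta_{nj}=\frac{(-1)^{n-j}}{m_n}\int\tau^j(1-\tau)^{n-j}d\mu .
\end{equation}
By symmetry and H\"older's inequality, $\beta_{nn}=1$,
$\beta_{n0}=(-1)^n$ and $|\beta_{nj}|\le1$. For $l=0,1,2,3$ and $n=k+l$,
put
\[
G_l=\frac{i^nM_n}{k!\,m_nA}\Big(\frac{\ell_*}k\Big)^l,\qquad
v_l=v+(-1)^n\bar v .
\]
By Eq.~\eqref{taylor} for the earlier indices, the terms of Eq.~\eqref{Mn}
with $j<k$ and $n-j<k$ contribute to $G_l$ at most
\[
CA^{-1}\epsilon^2\ell_*^{-k}\sum_{0<j<n}j^{-2}(n-j)^{-2}\le C\epsilon .
\]
The term $j=n$ contributes $v^{(l)}\overline{a_0}$. The term $j=k+r$, with
$0\le r<l$, contributes a bounded constant times
$v^{(r)}\overline{a_{l-r}}$. The remaining terms are $(-1)^n$ times the
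conjugates of these. The $t$-derivatives of $a_0-1$ up to order $l$, and
of $a_{l-r}$ up to order $r$, are at most $C\epsilon$. Integration by
parts now gives
\begin{equation}\label{weak}
\Big|\int G_l\,w\,dt-(-1)^l\int v_l\,w^{(l)}dt\Big|\le C_w\epsilon
\end{equation}
for each bounded $w$ supported in $[-L,L]$ whose derivatives up to order
$l$ are finite measures. We use only finitely many $w$, depending on $L$
alone, and choose $\epsilon$ so that $C_w\epsilon\le L^{-3}$ for all of
them.

If $n$ is even, $G_l$ has constant sign by Eq.~\eqref{mom}. Take
$w=\chi(2t/L)$ and integrate by parts once more, using $v=V'$. This gives
\begin{equation}\label{mass}
\int_{|t|\le L/2}|G_l|\,dt\le CL^{-l}.
\end{equation}
We have $m_{n+1}\le m_n$ and $m_n\ge m_1m_{n-1}=m_{n-1}/2$. If $n$ is odd
and $l\in\{1,2\}$, Eq.~\eqref{mom} thus gives
$|G_l|^2\le2|G_{l-1}G_{l+1}|$. So Eq.~\eqref{mass} holds for both $l=1$
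and $l=2$.

Fix an even $\zeta\in C_c^\infty(-\frac12,\frac12)$ with integral $1$, and
put $\zeta_L(t)=\zeta(t/L)/L$. For $l=1,2$ there is a $w$ supported in
$[-L/2,L/2]$ with $w^{(l)}=\delta_0-\zeta_L$ and $|w|\le CL^{l-1}$.
Equations~\eqref{vV}, \eqref{weak} and \eqref{mass} give
\[
|v_l(0)|\le\Big|\int v_l\,\zeta_L\,dt\Big|+\frac CL\le\frac{C'}L .
\]
But $v_1+v_2=2v$ and $|v(0)|=1$. This is a contradiction for large $L$.
\end{proof}

\subsection{Continuation past an endpoint}

We need a version of Titchmarsh's convolution theorem for analytic
singularities. It follows from classical facts on entire functions
\cite[Chs.~I, III, V]{L}. Let $T$ be a compactly supported complex measure
in $\mathbb C$ whose Laplace transform $\int e^{\zeta x}dT(x)$ is not
identically zero. Let $Z(T)$ be the smallest compact convex set to whose
complement the Cauchy transform $\int(z-x)^{-1}dT(x)$ continues from
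infinity. By P\'olya's theorem, the support function of $Z(T)$ is, up to
reflection, the indicator of the Laplace transform. If $\nu$ is a
compactly supported probability measure on $\R$, its Laplace transform is
bounded on a line and so has completely regular growth. Indicators add
under multiplication by such a function. Hence
\begin{equation}\label{add}
Z(\nu*T)=Z(T)+\operatorname{conv}\supp\nu .
\end{equation}

\begin{lemma}\label{L4}
Let $\nu$ be a probability measure on $[0,y_0]$ with $0\in\supp\nu$. Let
$F\in L^1(\R)$ be analytic near every point of $[-2y_0,0)$. If $\nu*F$ is
analytic near $0$, then so is $F$.
\end{lemma}

\begin{proof}
Replace $F$ by zero outside $[-2y_0,y_0]$. This does not change $\nu*F$
near $0$. Let $T$ be the measure $F(z)dz$ on the path that runs vertically
from $-2y_0-i\epsilon$ to $-2y_0$ and then along $\R$ to $y_0$. On the
short vertical part we use the analytic continuation of $F$. Let $\Phi$ be
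the Cauchy transform of $T$.

Deforming the path downward shows that $\Phi$ continues from the upper
half-plane across every negative real point, including the corner. The
same is then true of $\int\Phi(z-s)d\nu(s)$, the Cauchy transform of
$\nu*T$. This function also continues across $0$, because $\nu*F$ is
analytic there and the vertical part stays away from $0$. For some
$R,\delta>0$ it is thus holomorphic on
\[
\{\im z>0\}\cup\{|z|>R\}\cup\{\re z<\delta,\ \im z>-\delta\}.
\]
The complement of this set lies in $\im z\le0$ and meets $\R$ only in
$[\delta,R]$, so its convex hull does not contain $0$. By Eq.~\eqref{add},
$Z(T)\subset Z(\nu*T)$. Hence $0\notin Z(T)$, and $\Phi$ continues from
above across $0$. (If the Laplace transform of $T$ vanishes, then $\Phi=0$
in the upper half-plane and this is trivial.)

It follows that the Cauchy transform of $F$ continues from above across
$0$. The reflected path shows that it also continues from below. Its jump
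is a constant multiple of $F$, so $F$ is analytic near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that $\psi$ does not vanish a.e.\ on $I$. By Lemmas~\ref{L2} and
\ref{L3}, there is a maximal open interval $J=(x_-,x_+)\subset I$ on which
$\psi$ is analytic and has no zeros. We show that $x_+\in I$ is
impossible. By reflection the same holds for $x_-$, so that $J=I$.

Assume that $x_+\in I$. Let $\tau_1=\max\supp\mu\ge\frac12$, choose
$y_0>0$ with $3y_0<x_+-x_-$, and put $q_0=x_+-\tau_1y_0\in J$. We first
show that $K$ is analytic near $(q_0,y_0)$, by showing that its analytic
wave front set is empty there \cite[Sec.~8.4]{Ho}. Denote the covariables
of $(q,y)$ by $(k,p)$.

The function $K$ is analytic near $(q_0,0)$, so $M_{2n}(q)\le C^{n+1}(2n)!$
near $q_0$. Equation~\eqref{inv} then gives
$|\partial_y^nK|\le C_1^{n+1}n!$ for $q$ near $q_0$ and all $y$. The
analytic wave front set is therefore contained in $\{p=0\}$.

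On the other hand, near $(q_0,y_0)$ the argument $q-(1-\tau)y$ in
Eq.~\eqref{K} stays in a compact subset of $J$. So does $q+\tau y$ if
$\tau\le\frac14$, and this part of the integral is analytic. In the part
$\tau>\frac14$, split the first factor as $\psi=\psi_++\psi_-$, with
$\psi_\pm$ in the Hardy spaces of the upper and lower half-planes. Then
$|\psi_\pm(z)|\le C|\im z|^{-1/2}$. The two resulting terms are boundary
values of functions that are holomorphic, with polynomial growth, for
small $(\im q,\im y)$ in $\pm\Gamma$, where
\[
\Gamma=\{(s,t):s+t/8>0,\ s+2t>0\}.
\]
The analytic wave front set of such a boundary value lies in the dual cone
\cite[Theorem~8.4.8]{Ho}. The dual cone of $\Gamma$ is generated by
$(1,\frac18)$ and $(1,2)$, so it contains no nonzero vector with $p=0$.
Hence $K$ is analytic near $(q_0,y_0)$. Since $K(\cdot,y)$ is continuous
in $y$ with values in $L^1$, the function $K(\cdot,y_0)$ is analytic near
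$q_0$.

Now put $F(x)=\psi(x_++x)\overline{\psi(x_+-y_0+x)}$, and let $\nu$ be the
law of $(\tau_1-\tau)y_0$. Then $K(q_0+x,y_0)=(\nu*F)(x)$, and
Lemma~\ref{L4} shows that $F$ is analytic near $0$. Its second factor is
analytic and nonzero there. So $\psi$ is analytic near $x_+$.

By the maximality of $J$, we have $\psi(x_++x)=cx^n+O(x^{n+1})$ with
$n\ge1$ and $c\ne0$. Equation~\eqref{mom} forces $K(x_+,y)=0$ for small
$y$. But
\[
K(x_+,y)=(-1)^n|c|^2y^{2n}\int\tau^n(1-\tau)^nd\mu+O(y^{2n+1}),
\]
and the integral is positive. This contradiction proves that $J=I$.

Finally, we use that the variance of $p$ at fixed $q$ is nonnegative. This
step concerns smooth states, for which the credit belongs to Janssen
\cite{J}. Write $\psi=e^{f+iS}$. Since $\mu$ has mean $\frac12$, Taylor's
formula gives
\[
e^{-iS'y}K(q,y)/|\psi(q)|^2
=1+\big[(\tfrac14+\sigma^2)f''+2\sigma^2f'^2\big]y^2+O(y^3).
\]
The modulus is at most $1$ by Eq.~\eqref{mom}, and Eq.~\eqref{conc}
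follows.
\end{proof}

If $\sigma>0$, Eq.~\eqref{conc} says that $|\psi|^\gamma$ is concave. A
positive concave function on a half-line is bounded away from zero near
infinity, which is impossible for $\psi\in L^2$. Thus, for $\mu$ as in
Theorem~\ref{T3} and different from $\delta_{1/2}$,
\begin{equation}\label{half}
P\ge0\text{ on }(q_0,\infty)\times\R\quad\Longrightarrow\quad
\psi=0\text{ a.e.\ on }(q_0,\infty).
\end{equation}
Negative values therefore occur as far out as the state extends.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{T2}]
For the Wigner function the assertion is the theorem of \cite{H,SC}. It
remains to show that $P\ge0$ forces $\mu$ to be the point mass at the
centre.

Let $d=1$. The Fourier transform of $P$ is
\begin{equation}\label{char}
\int K(q,y)e^{-ikq}dq=\theta(ky)\mathcal A(k,y),\qquad
\theta(t)=\int e^{i(\tau-1/2)t}d\mu,
\end{equation}
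where $\mathcal A$ is the transform of the Wigner function. Both $P$ and
the Wigner function are real, so $\theta(ky)$ is real wherever
$\mathcal A\ne0$. This includes a neighbourhood of the origin. Since
$\theta$ is entire, it is real on $\R$, and $\mu$ is symmetric. If
$\mu((0,1))>0$, then Eq.~\eqref{half} shows that $\mu=\delta_{1/2}$.

The only other case is $\mu=\frac12(\delta_0+\delta_1)$. Here $P=\re z$,
with $z=\hat\psi(p)\overline{\psi(q)}e^{ipq}$. From $\re z\ge0$ we get
$|z|\re z\ge(\re z)^2=\frac12|z|^2+\frac12\re(z^2)$. Integrating in $q$,
for a.e.\ $p$ with $\hat\psi(p)\ne0$,
\[
\Big|\int|\psi|\bar\psi\,e^{ipq}dq\Big|
+\frac12\Big|\int\bar\psi^2e^{2ipq}dq\Big|\ge\frac12\|\psi\|^2 .
\]
By the Riemann--Lebesgue lemma, $\hat\psi$ has bounded support.
Integrating in $p$ instead shows that $\psi$ has bounded support. This is
impossible.

For $d>1$, put $y=(y_1,0,\dots,0)$ in Eq.~\eqref{inv}. For a.e.\
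$q'=(q_2,\dots,q_d)$, the function $\int P\,dp_2\cdots dp_d\ge0$ is then
the distribution of the slice $\psi(\cdot,q')$ for the first marginal of
$\mu$. The slice is a nonzero element of $L^2(\R)$ for a set of $q'$ of
positive measure. So that marginal is $\delta_{1/2}$, and the same holds
for the others.
\end{proof}

\subsection{A uniform bound and two examples}

Given $E,v>0$, there is a $c=c(d,E,v)>0$ such that
\begin{equation}\label{gap}
\iint|P|\,dq\,dp\ge1+c
\end{equation}
for every normalized $\psi$ with $\langle\hat q^2+\hat p^2\rangle\le E$
and every $\mu$ with $\int\sum_j(\tau_j-\frac12)^2d\mu\ge v$. Indeed,
these states form a compact set in $L^2$, and these measures form a weakly
compact set. If no $c$ existed, a subsequence of counterexamples would
have distributions converging in $L^2$ to the distribution $P$ of an
admissible pair $(\psi,\mu)$. Fatou's lemma gives $\iint|P|\le1$. Since
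$\iint P=1$, we would have $P\ge0$, contrary to Theorem~\ref{T2}.

Positivity on a bounded strip does occur, for every symmetric $\mu$. Let
$d=1$ and let $\hat\psi\ge0$ be supported in $[-1,1]$. Then
\[
P(q,p)=\int_{-2}^2\cos(kq)\int\hat\psi(p+(1-\tau)k)\,
\hat\psi(p-\tau k)\,d\mu\,dk,
\]
which is nonnegative for $|q|\le\pi/4$.

Purity is essential in Theorem~\ref{T2}. Let $u$ be the convolution of
$(1+x^2)^{-1}$ with a nonzero, nonnegative, band limited Schwartz
function. Then $u$ is comparable to $(1+x^2)^{-1}$, and $u'=u*g$ for a
Schwartz function $g$. Hence $|u^{(n)}|\le C^nu$ for all $n$. Mix the
coherent states with a density $W_0$ proportional to
$u(\epsilon q)u(\epsilon p)$. For symmetric $\mu$, Eq.~\eqref{char} shows
that the distribution of this mixture is a positive Gaussian convolved
with
\[
\theta(\partial_q\partial_p)W_0\ge\big(2-\cosh(C^2\epsilon^2/2)\big)W_0 .
\]
For small $\epsilon$, this one mixed state has a positive distribution for
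all symmetric rules at once.

\section{Conclusions}

The $\alpha$-rules with $-1\le\alpha\le0$ generate all ordering rules by
mixing. By Eq.~\eqref{lim}, $-\alpha$ is the limiting fraction of pairs of
factors in which $\hat q$ stands to the left of $\hat p$. Among all these
rules, only Weyl's gives a true probability to any pure state. Smoothness
is not needed for this, because positivity itself produces analyticity,
except for the Margenau--Hill rule, where a direct argument applies. We
have not treated mixtures that involve $\alpha$ outside $[-1,0]$. We also
do not know whether the constant in Eq.~\eqref{gap} can be chosen
independently of $E$.

\end{document}
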